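\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The sharp form of the 50\% advanced information rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle picks one of $M$ known functions on $N$ arguments, and a player must identify it by evaluating it. Castagnoli's 50\% rule says that the number $Q$ of evaluations of an optimal quantum algorithm is that of a classical algorithm told half of the solution in advance. So far the rule has been checked on examples.

We determine what it guarantees in general. The functions can always be numbered so that a deterministic algorithm, told either the odd or the even bits of the number, needs only $O(Q\log M/\log Q)$ evaluations. For Boolean functions this is $O(Q^{2}\log N/\log Q)$. If any fixed rational fraction $0<\alpha<1$ of the bits is told, the bounds become $O(Q^{2-2\alpha}\log M/\log Q)$ and $O(Q^{3-2\alpha}\log N/\log Q)$. Both are optimal up to constant factors, even for randomized algorithms with arbitrary advanced information of that length. The optimal relation was previously known only for $\alpha=0$. We extend the upper bound to every oracle problem and, with some loss, to an arbitrary half of the bits. The converse of the rule is false: there is a problem that one classical evaluation solves given any half of the solution, and that requires $\Theta(M^{1/4})$ quantum evaluations.
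\end{abstract}

\section{Introduction}

We begin with the setting and with what is known about it.

Two players share a set $C$ of $M\geq2$ distinct functions $f_k$, defined on the same $N$ arguments and taking finitely many values. The first player, the oracle, chooses $k$ and hands over a black box for $f_k$. The second must output the solution $s(k)$, and pays only for function evaluations. If $s(k)=k$ we have an \emph{identification problem}, also called exact learning with membership queries. Quantum and randomized algorithms must be right with probability at least $2/3$ for every $k$. We write $Q$ for the number of quantum evaluations. Logarithms are in base 2, and $\log Q$ in a denominator stands for $\log(2Q)$.

Castagnoli (2009) proposed that $Q$ is the cost of a classical algorithm that has 50\% of the information about the solution from the start. He checked this on the algorithms of Deutsch, Deutsch and Jozsa, Simon, and Grover. In a later formulation the solution is divided into two complementary halves, either of which may be the one known. The rule is there put forward as a way to find the quantum cost of any oracle problem (Castagnoli, 2016; see also 2026). We know of no earlier proof or refutation of it for general problems.

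Without advanced information the relation is understood. For the identification of Boolean functions, Servedio and Gortler (2004) proved that
\begin{equation}
\log M=O(Q\log N), \label{sg}
\end{equation}
and that $O(Q^{2}\log M)=O(Q^{3}\log N)$ deterministic evaluations suffice. Arunachalam et al.\ (2021) saved a factor $\log Q$ by using randomness. Arunachalam, Gilani and Mande (2026) showed that both bounds are optimal.

We obtain the following results.

(i) One direction of the rule holds for every identification problem, up to a factor $\log M/\log Q$.

\begin{theorem}
Fix integers $1\leq j<m$ and put $\alpha=j/m$. Suppose that $C$ can be identified with $Q$ quantum evaluations. Then its members can be numbered $0,\dots,M-1$ with the following property. For any $j$ residues modulo $m$, a deterministic algorithm that is told the bits of the number in the positions with those residues identifies every $k$ with
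\[
O\!\left(Q^{2-2\alpha}\,\frac{\log M}{\log Q}\right)
\]
evaluations. The numbering is the same for all $j$, and the constant depends only on $m$.
\end{theorem}

For $m=2$ the odd and the even bits are two complementary halves, with no redundancy, and either one works. When $M$ is polynomial in $Q$, as in Grover's problem, the bound is $O(Q)$.

(ii) Theorem 1 is optimal, and so is its combination with (\ref{sg}).

\begin{theorem}
Fix $0\leq\alpha<1$. Consider randomized algorithms that are told $\alpha\log M+O(1)$ bits depending on $k$ in an arbitrary way.

(a) For every sufficiently large prime $q$ and every $d\geq1$, there is a set of $M=q^{d}$ Boolean functions with quantum cost $Q=\Theta(\sqrt q)$ that such algorithms need $\Omega(Q^{2-2\alpha}\log M/\log Q)$ evaluations to identify.

(b) There are sets of Boolean functions with quantum cost $Q\rightarrow\infty$ and $\log N=\Theta(\log^{2}Q)$ that such algorithms need $\Omega(Q^{3-2\alpha}\log N/\log Q)$ evaluations to identify.
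\end{theorem}

The largest possible classical cost therefore has the order shown below. The first row is the known one, for randomized algorithms. The other rows hold for deterministic and randomized algorithms alike.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
advanced information & in terms of $M$ & in terms of $N$ (Boolean values)\\ \hline
none & $Q^{2}\log M/\log Q$ & $Q^{3}\log N/\log Q$\\ \hline
50\% & $Q\log M/\log Q$ & $Q^{2}\log N/\log Q$\\ \hline
rational $0<\alpha<1$ & $Q^{2-2\alpha}\log M/\log Q$ & $Q^{3-2\alpha}\log N/\log Q$\\ \hline
\end{tabular}
\end{center}
Thus 50\% is exactly the fraction at which the exponent of $Q$ in the middle column equals one.

(iii) The upper bound extends to every oracle problem, if advanced information is measured by how much it says about the solution.

\begin{theorem}
Let a problem with $M'\geq2$ solutions be solvable with $Q$ quantum evaluations, and let $k$ have any distribution of full support. There is a random list $E$, statistically independent of $s(k)$, and for each value of $E$ a numbering of the solutions by $0,\dots,M'-1$, with the following property. A deterministic algorithm that is told $E$, and the bits specified in Theorem 1, always finds $s(k)$ with $O(Q^{2-2\alpha}\log M'/\log Q)$ evaluations.
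\end{theorem}

(iv) With some loss, the known bits can be in arbitrary positions.

\begin{theorem}
Fix $\alpha,\eta\in(0,1)$ and put $n=\lceil\log M\rceil$. Suppose that $C$ can be identified with $Q$ quantum evaluations. Then its members have distinct $n$ bit labels with the following property. For every set of at least $\alpha n$ positions, a deterministic algorithm that is told those bits makes $O(Q^{2-2\alpha+\eta}\,n^{3+1/\eta})$ evaluations and is right for at least 99\% of the values of $k$.
\end{theorem}

(v) The other direction of the rule fails exponentially, however the halves are chosen.

\begin{theorem}
For every even $n$ there is an identification problem with $M=2^{n}$ and quantum cost $\Theta(2^{n/4})$ that one classical evaluation solves whenever $k$ is known to lie in a given set of $2^{n/2}$ candidates.
\end{theorem}

Several ingredients come from earlier work. Lemma 1 is the bound of Servedio and Gortler (2004), proved by the hybrid argument of Bennett et al.\ (1997). The chain of greedy tests in section 2.2 is that of Heged\H{u}s (1995). Kothari (2014) shortens this chain by quantum search, whereas we shorten it by advanced information. Interleaving bits is Morton's (1966) device.

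The construction for Theorem 2(b) uses sheets of hidden data, as do Arunachalam, Gilani and Mande (2026). Their randomized example does not withstand advanced information, since $O(\log Q)$ bits locate its one active sheet. We instead open many sheets with one reusable quantum state. This idea comes from the separations of quantum from classical advice by Li et al.\ (2024) and Bostanci, Huang and Vaikuntanathan (2026). Those works build on Yamakawa and Zhandry (2022) and on Regev's (2009) reduction. We replace their codes by random words and a low degree approximation.

In each of the following sections we first present the problem or the algorithm, and then check the rule on it.

\section{Generic identification algorithms}

\subsection{Reviewing the quantum algorithm}

A \emph{test} asks whether $f_k(x)\in Y$, for an argument $x$ and a set of values $Y$. It costs one evaluation and divides any $S\subseteq C$ into two sides. A \emph{best test} for $S$ makes the smaller side as large as possible, and $b(S)$ is the size of that side. Clearly $b(S')\leq b(S)$ when $S'\subseteq S$.

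We use only one consequence of the existence of the quantum algorithm.

\begin{lemma}
If $C$ can be identified with $Q$ quantum evaluations, then $b(S)\geq|S|/(288Q^{2})$ for every $S\subseteq C$ with $|S|\geq2$.
\end{lemma}

\begin{proof}
Put $\gamma=1/(288Q^{2})$ and suppose that $b(S)<\gamma|S|$. Let $z(x)$ be the most frequent value at $x$ among the members of $S$. Its frequency is at least $1/3$. Otherwise, adding values to $Y$ one at a time would give a test with both sides of size at least $|S|/3$. The test with $Y=\{z(x)\}$ then shows that fewer than $\gamma|S|$ members differ from $z$ at $x$.

Defer all measurements, and let $\psi_k$ and $\psi_z$ be the final states with black boxes $f_k$ and $z$. Let $p_t(x)$ be the weight of argument $x$ at the $t$-th evaluation of $z$. Replacing the evaluations one at a time gives
\[
\|\psi_k-\psi_z\|\leq2\sum_{t=1}^{Q}\Big(\sum_{x:f_k(x)\neq z(x)}p_t(x)\Big)^{1/2}.
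\]
By Cauchy--Schwarz, the mean of $\|\psi_k-\psi_z\|^{2}$ over $S$ is less than $4Q^{2}\gamma=1/72$.

On the other hand, correctness forces $\|\psi_k-\psi_{k'}\|\geq1/3$ for $k\neq k'$. So at most one $\psi_k$ is closer than $1/6$ to $\psi_z$. The mean is then at least $\frac12\cdot\frac1{36}=1/72$, a contradiction.
\end{proof}

\subsection{Building the advanced information classical algorithm}

We number $C$ so that each set of candidates that the algorithm can move to is an interval of integers. The advanced information then excludes most of these intervals at no cost.

Put $n=\lceil\log M\rceil$ and index the bit positions $0,\dots,n-1$ from the least significant. A \emph{slice} $\Lambda$ is the set of $n$ bit integers with prescribed bits in some positions, called known. Let $u_h(\Lambda)$ be the largest number of unknown positions among any $h$ consecutive ones. An \emph{aligned block} of length $2^{a}$ consists of the integers that share all their bits in the positions $\geq a$.

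\begin{lemma}
Let $I\subseteq[0,2^{n})$ be an interval of $L$ integers. Among disjoint subintervals of $I$, each of length at least $2^{-h}L$, at most $6\cdot2^{u_h(\Lambda)}$ meet $\Lambda$.
\end{lemma}

\begin{proof}
Let $2^{a-1}<L\leq2^{a}$ and $a'=\max(a-h,0)$. Two aligned blocks of length $2^{a}$ cover $I$. Each divides into aligned blocks of length $2^{a'}$, of which at most $2^{u_h(\Lambda)}$ meet $\Lambda$. The subintervals are longer than $2^{a'-1}$, so each small block meets at most three of them.
\end{proof}

Let $w$ be the least multiple of $6m^{2}$ with $2^{w}\geq288Q^{2}$, and put
\[
r=\frac{w}{6m^{2}},\qquad\rho=8^{-m},\qquad\theta=\rho^{r}=2^{-w/(2m)}.
\]
We map a set $S\subseteq C$ onto an interval $I$ of length $L=|S|$ recursively, starting from $C$ and $[0,M)$. There is nothing to do if $L=1$.

If $b(S)\geq\theta L$, the step is \emph{balanced}. We give the two sides of a best test two subintervals of $I$, and recurse.

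If $b(S)<\theta L$, the step is \emph{unbalanced}. Here $\theta L>1$, because $b(S)\geq1$. We proceed as follows.

\begin{itemize}
\item \emph{Pieces.} Put $R_0=S$. While $|R_{t-1}|>\theta L$, let the piece $P_t$ be the smaller side of a best test for $R_{t-1}$, and let $R_t$ be the other side. The last $R_t$ is the \emph{remainder}. Lemma 1 and the monotonicity of $b$ give
\[
2^{-w}|R_{t-1}|\leq|P_t|\leq b(S)<\theta L .
\]

\item \emph{Phases.} The piece $P_t$ is in phase $i\in\{0,\dots,r-1\}$ if $\rho^{i+1}L<|R_{t-1}|\leq\rho^{i}L$. The pieces of the phases $\geq i$ have total size at most $\rho^{i}L$. Every piece of phase $i$ satisfies
\begin{equation}
|P_t|\geq2^{-w-3m}\rho^{i}L. \label{piece}
\end{equation}
The remainder and the pieces of phase 0 are called \emph{fillers}. Each filler has size at most $\theta L$.

\item \emph{Cells.} Let $2^{a+1}\leq L<2^{a+2}$, and take an aligned block of length $2^{a}$ inside $I$. Since $L>8^{mr}$, we have $a\geq mr$. For $1\leq i<r$, the cell $D_i$ consists of the integers of the block whose bits in positions $a-1,\dots,a-mi$ are $m(i-1)$ zeros followed by $m$ ones. The cells are disjoint intervals, ordered $D_{r-1},\dots,D_1$ from left to right. Since $m\geq2$,
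\begin{equation}
|D_i|=2^{a-mi}>2^{-mi-2}L\geq2\rho^{i}L. \label{cell}
\end{equation}

\item \emph{Placement.} Fill $I$ from left to right. For $i=r-1,\dots,1$, place fillers until the first free integer is at or beyond the left end of $D_i$. Then place all the pieces of phase $i$ consecutively. At the end, place the unused fillers. Recurse in every piece and in the remainder.
\end{itemize}

The fillers never run out too early. Once they are all placed, at most $\rho L<|D_1|$ integers are free, so the left end of every cell has been passed.

Moreover, \emph{phase $i\geq1$ lies inside $D_i$}. By induction, the first free integer is not beyond the left end of $D_i$ when we turn to phase $i$. The fillers overshoot that end by less than $\theta L\leq\rho^{i}L$, and the phase has size at most $\rho^{i}L$. The claim follows from (\ref{cell}).

The classical algorithm knows a slice $\Lambda$ containing the number of $k$, and follows the recursion. At a balanced step it performs the test. At an unbalanced step it goes through $t=1,2,\dots$, knowing each time that $k\in R_{t-1}$:
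\begin{itemize}
\item If the interval of $P_t$ misses $\Lambda$, then $k\in R_t$ and no evaluation is made.
\item Otherwise it performs the test that defines $P_t$, and enters $P_t$ if $k$ is there.
\end{itemize}
If it enters no piece, it enters the remainder. It therefore always ends at $k$.

\subsection{Checking the 50\% rule}

Let $\Lambda$ fix the positions in $j$ residue classes modulo $m$, and put $h=w+3m$. Since $m$ divides $h$, we have $u_h(\Lambda)\leq(1-\alpha)h$.

Consider an unbalanced step. For $i<i'$, the cell $D_i$ has ones in $m$ consecutive positions where $D_{i'}$ has zeros. One of these positions is known, so $\Lambda$ meets at most one cell. Evaluations thus occur only in phase 0 and in at most one other phase $i$.

Apply Lemma 2 and (\ref{piece}) to phase 0 inside $I$. Apply them also to phase $i$ inside the interval that it fills, whose length is at most $\rho^{i}L$. The step costs at most
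\[
12\cdot2^{(1-\alpha)h}\leq12\cdot8^{m}\,2^{(1-\alpha)w}
\]
evaluations. It multiplies $|S|$ by at most $\theta$, so there are at most $(2m/w)\log M$ unbalanced steps.

A balanced step costs one evaluation and multiplies $|S|$ by at most $1-\theta$. The number of balanced steps is therefore at most
\[
2^{w/(2m)}\log M\leq\frac{2m}{w}\,2^{w/m}\log M\leq\frac{2m}{w}\,2^{(1-\alpha)w}\log M ,
\]
where the first inequality is $x\leq2^{x}$ at $x=w/(2m)$.

The total cost is at most $(2m/w)(1+12\cdot8^{m})\,2^{(1-\alpha)w}\log M$. Since $2^{w}<2^{6m^{2}}\cdot288Q^{2}$ and $w\geq\log(2Q)$, this proves Theorem 1.

The algorithm is deterministic and still saves the factor $\log Q$. By the result of Arunachalam, Gilani and Mande (2026), this is impossible without advanced information.

\section{The hyperplane algorithm}

\subsection{Presenting the algorithm}

Let $q$ be prime. The oracle chooses $k\in\mathbb F_q^{d}$. The arguments are the pairs $(a,c)\in\mathbb F_q^{d}\times\mathbb F_q$. The value $f_k(a,c)$ is 1 if $a\cdot k=c$, and 0 otherwise.

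For each $a$ exactly one $c$ is marked. A unique marked item among $q$ can be found with certainty by a unitary circuit with $O(\sqrt q)$ evaluations (Grover, 1996; Brassard et al., 2002). Run this circuit on a uniform superposition of all $a$, multiply by $\exp(2\pi\mathrm{i}c/q)$, and undo the circuit. The state becomes
\[
q^{-d/2}\sum_{a}\exp(2\pi\mathrm{i}\,a\cdot k/q)\,|a\rangle .
\]
A Fourier transform gives $k$, as in the algorithm of Bernstein and Vazirani (1997).

The set $S$ of the $q$ multiples of a nonzero vector has $b(S)=1$. By Lemma 1, the quantum cost is therefore $Q=\Theta(\sqrt q)$.

\subsection{Checking the 50\% rule}

Both parts of Theorem 2 use the same count. A prefix-free set of binary strings, each of length at most $T$ and with at most $y$ ones, has at most
\[
\sum_{i\leq y}\binom Ti\leq\binom{T+y}{y}
\]
members. To see this, pad the strings with zeros to length $T$.

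\begin{lemma}
Suppose that every deterministic algorithm with $T$ evaluations is right for at most $K\binom{T+y}{y}$ values of $k$. If a randomized algorithm with $\beta$ bits of advanced information identifies $C$ with $T$ evaluations, then
\[
T\geq y\left[\frac1{\mathrm e}\left(\frac{2M}{3K2^{\beta}}\right)^{1/y}-1\right].
\]
\end{lemma}

\begin{proof}
Fix the coins so that the algorithm is right for at least $2M/3$ values of $k$. Each of the $2^{\beta}$ values of the advanced information now gives a deterministic algorithm. Hence $2M/3\leq2^{\beta}K\binom{T+y}{y}\leq2^{\beta}K(\mathrm e(T+y)/y)^{y}$.
\end{proof}

In the hyperplane problem, omit every evaluation whose $a$ lies in the span of the vectors that have already produced a 1. Its answer is already known. Each remaining answer 1 increases the dimension of that span, so there are at most $d$ of them.

Lemma 3 thus applies with $K=1$ and $y=d$. For $\beta=\alpha\log M+O(1)$ and large $q$, it gives $T=\Omega(d\,q^{1-\alpha})$. Since $d=\log M/\log q$, this proves Theorem 2(a).

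\section{The sheet reading algorithm}

In the hyperplane problem $\log N$ is as large as $\log M$. For Theorem 2(b) we need $\log M$ to be of order $Q\log N$. The quantum algorithm must then learn about $\log N$ bits per evaluation, while classical evaluations almost always return 0.

\subsection{Presenting the problem}

Let $\lambda$ be a sufficiently large integer, and put
\[
t=2^{\lambda},\quad\ell=120\lambda^{2},\quad r=10\lambda,\quad R=2^{110\lambda^{2}},\quad p=t^{-2/\ell},\quad y=\left\lceil\frac{t\lambda^{2}}{2\lambda-2}\right\rceil .
\]
The oracle chooses $k=(k_1,\dots,k_t)$ with $k_i\in\{0,1\}^{\lambda^{2}}$, so that $\log M=t\lambda^{2}$.

The arguments are divided into \emph{sheets} of $R$ arguments each. There is a starting sheet $*$, and a sheet $(i,a)$ for each $1\leq i\leq t$ and $a\in\{0,1\}^{\lambda^{2}}$. There are at most $2^{2\lambda^{2}}$ sheets, so $R\leq N\leq2^{112\lambda^{2}}$.

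For each $k$ we shall declare a sparse set of arguments \emph{open}, and define
\[
f_k(x)=\begin{cases}
1 & \text{if $x$ is open and in sheet $*$,}\\
a\cdot k_i\bmod2 & \text{if $x$ is open and in sheet $(i,a)$,}\\
0 & \text{if $x$ is not open.}
\end{cases}
\]
The open arguments are chosen in three steps.

\paragraph{Words.} Let $\Sigma=\{0,1\}^{4\lambda}$. Each argument $x$ receives a word $c(x)\in\Sigma^{\ell}$, the same for all $k$.

Consider the characters $\chi_\xi(c)=(-1)^{\sum_j\xi_j\cdot c_j}$ for those $\xi\in\Sigma^{\ell}$ with at most $r$ nonzero entries. Their number is $\Delta\leq(\ell|\Sigma|)^{r}\leq2^{50\lambda^{2}}$. Their span contains every function that depends on at most $r$ coordinates. For a sheet $\nu$, let $A_\nu$ be the $R\times\Delta$ matrix with entries $R^{-1/2}\chi_\xi(c(x))$, $x\in\nu$. We require two properties:

\begin{itemize}
\item[(A)] Any $z\leq y$ arguments give at least $(1-1/\lambda)\ell z$ distinct pairs $(j,c_j(x))$.
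\item[(B)] For every sheet, $\|A_\nu^{T}A_\nu-\mathbf 1\|\leq t^{-3}$.
\end{itemize}

Independent uniform words have both properties with probability $1-o(1)$.

For (A), reveal the $\ell z$ symbols of $z$ given arguments one at a time. Each repeats an earlier symbol of the same coordinate with conditional probability at most $z/|\Sigma|\leq t^{-2}$. The probability of at least $\ell z/\lambda$ repetitions is thus at most
\[
\binom{\ell z}{\ell z/\lambda}t^{-2\ell z/\lambda}\leq(\mathrm e\lambda/t^{2})^{\ell z/\lambda}\leq2^{-\ell z}.
\]
A union bound gives the failure probability $\sum_{z\geq1}N^{z}2^{-\ell z}=o(1)$.

For (B), the diagonal entries of $A_\nu^{T}A_\nu$ are 1. The other entries have mean 0 and variance $1/R$. So the squared Frobenius norms of the matrices $A_\nu^{T}A_\nu-\mathbf 1$ have expected sum at most $2^{2\lambda^{2}}\Delta^{2}/R\leq2^{-8\lambda^{2}}=o(t^{-6})$. Markov's inequality gives (B).

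We fix words satisfying (A) and (B).

\paragraph{Patterns.} A pattern $g$ consists of bits $g_j(\sigma)$, for $1\leq j\leq\ell$ and $\sigma\in\Sigma$. It opens the arguments $x$ for which
\[
G(x)=\prod_{j=1}^{\ell}g_j(c_j(x))=1 .
\]
In a random pattern the bits are independent and equal to 1 with probability $p$. Each argument is then open with probability $p^{\ell}=t^{-2}$.

Write $g_j=p+(g_j-p)$ and expand the product. Let $F$ be the sum of the terms with at most $r$ factors $g_j-p$. Define two vectors in $\mathbb R^{R}$:
\[
\Gamma_\nu=tR^{-1/2}(G(x))_{x\in\nu},\qquad\Phi_\nu=tR^{-1/2}(F(x))_{x\in\nu}.
\]
As a function of the word, $F$ is a combination of the chosen characters. Hence
\begin{equation}
\Phi_\nu=A_\nu v\quad\text{for one vector $v$, the same on all sheets.} \label{same}
\end{equation}

For fixed $x$, the terms of the expansion are orthogonal over the random pattern. Put $\delta=1-p$, so that $\delta\ell\leq2\ln t<1.39\lambda$. Then
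\[
\mathbb E\|\Gamma_\nu-\Phi_\nu\|^{2}=t^{2}\sum_{i>r}\binom\ell i p^{2(\ell-i)}(p\delta)^{i}
=\Pr[\mathrm{Bin}(\ell,\delta)>r]\leq\Big(\frac{\mathrm e\delta\ell}{r}\Big)^{r}\leq t^{-10}.
\]
Call a pattern \emph{good} if
\begin{equation}
\|\Gamma_*\|^{2}\geq\frac12,\qquad
\|\Gamma_*-\Phi_*\|^{2}+\sum_{i=1}^{t}2^{-\lambda^{2}}\sum_{a}\|\Gamma_{(i,a)}-\Phi_{(i,a)}\|^{2}\leq t^{-8}. \label{good}
\end{equation}
By Markov's inequality, the second condition fails with probability $o(1)$.

For the first condition, $\|\Gamma_*\|^{2}$ has mean 1. By (A), two distinct arguments are both open with probability at most $p^{2\ell(1-1/\lambda)}=16t^{-4}$. The second moment of $\|\Gamma_*\|^{2}$ is therefore at most $16+t^{2}/R\leq17$. By the Paley--Zygmund inequality, the first condition holds with probability at least $1/68$.

So a random pattern is good with probability at least $1/70$.

\paragraph{One pattern for each $k$.} Give each $k$ an independent random pattern, conditioned on being good. By (A), any $y$ given arguments are all open for a given $k$ with probability at most
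\[
70\,p^{(1-1/\lambda)\ell y}=70\cdot2^{-(2\lambda-2)y}\leq70/M .
\]
The probability that this happens for at least $t^{2}$ values of $k$ is at most $(70\mathrm e/t^{2})^{t^{2}}\leq2^{-t^{2}}$. There are at most $N^{y}=2^{O(t\lambda^{3})}$ sets of $y$ arguments. We can therefore fix good patterns such that:

\begin{itemize}
\item[(C)] Any $y$ arguments are simultaneously open for fewer than $t^{2}$ values of $k$.
\end{itemize}

This completes the definition of the functions $f_k$.

\subsection{Building the quantum algorithm}

The algorithm first prepares $u=\Gamma_*/\|\Gamma_*\|$, the uniform superposition of the open arguments of sheet $*$. By (\ref{good}), these form at least a fraction $1/(2t^{2})$ of the sheet.

Quantum search with an unknown number of marked items succeeds with probability $0.9$ in $O(t)$ evaluations (Boyer et al., 1998). At the end of each attempt we measure only the value of $f_k$. Grover iterations keep the amplitudes of all marked items equal, so the outcome 1 leaves exactly $u$.

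The state $u$ can now be moved to any other sheet without evaluations. By (B) and the polar decomposition, there are isometries $U_\nu$ with $\|A_\nu-U_\nu\|\leq t^{-3}$. Choose unitaries $W_\nu$ on $\mathbb C^{R}$ with $W_\nu U_*=U_\nu$. They depend only on the words, and not on $k$.

Put $v'=v/\|\Gamma_*\|$. By (\ref{same}) and (\ref{good}), $\|u-A_*v'\|\leq\sqrt2\,t^{-4}$. Together with (B), this gives $\|v'\|\leq2$. Passing through $W_\nu A_*v'$, $U_\nu v'$ and $A_\nu v'$, we obtain
\[
\varepsilon_\nu:=\Big\|W_\nu u-\frac{\Gamma_\nu}{\|\Gamma_*\|}\Big\|\leq\sqrt2\,t^{-4}+4t^{-3}+\sqrt2\,\|\Phi_\nu-\Gamma_\nu\| .
\]
By (\ref{good}), for each $i$ the root mean square of $\varepsilon_{(i,a)}$ over $a$ is at most $5t^{-3}$.

To read $k_i$, prepare a new register in the uniform superposition of all $a$. Controlled on $a$, do the following:
\begin{enumerate}
\item apply $W_{(i,a)}$ to the register holding $u$;
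\item apply the phase $(-1)^{f_k(x)}$ on sheet $(i,a)$;
\item apply $W_{(i,a)}^{-1}$.
\end{enumerate}
This takes one evaluation. The vector $\Gamma_{(i,a)}$ is supported on open arguments, so the phase acts on it as the scalar $(-1)^{a\cdot k_i}$. The resulting state is therefore within $10t^{-3}$ of
\[
2^{-\lambda^{2}/2}\sum_a(-1)^{a\cdot k_i}|a\rangle\otimes u .
\]
A Hadamard transform turns this into $|k_i\rangle\otimes u$, and $u$ is available again.

Do this for $i=1,\dots,t$ and then measure. The errors add up to at most $10t^{-2}$ in norm. So $k$ is found with probability at least $2/3$ in $O(t)$ evaluations. In particular, the functions $f_k$ are distinct. Since $\log N=\Theta(\lambda^{2})$, equation (\ref{sg}) shows that $Q=\Theta(t)$.

\subsection{Checking the 50\% rule}

Take a deterministic algorithm with $T$ evaluations, none of them repeated. Cut each sequence of answers at its $y$-th 1, if there is one. At most $\binom{T+y}{y}$ sequences result.

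A sequence with fewer than $y$ ones ends with an output, which is right for at most one $k$. A sequence with $y$ ones exhibits $y$ open arguments. By (C), fewer than $t^{2}$ values of $k$ produce it. So Lemma 3 applies with $K=t^{2}$.

For large $\lambda$ we have $M^{1/y}\geq2^{2\lambda-3}=t^{2}/8$ and $K^{1/y}\leq2$. With $\beta=\alpha\log M+O(1)$, Lemma 3 gives
\[
T=\Omega\big(y\,t^{2-2\alpha}\big)=\Omega\big(\lambda\,t^{3-2\alpha}\big)=\Omega\!\left(\frac{Q^{3-2\alpha}\log N}{\log Q}\right).
\]
This proves Theorem 2(b).

\section{Generic oracle problems}

\subsection{Extending the oracle's choice}

We now allow many functions to share a solution. Let $\mu_\sigma$ be the distribution of $k$ conditioned on $s(k)=\sigma$.

The list $E=(k_\sigma)_\sigma$ has one entry for each solution. The entry for $s(k)$ is $k$ itself. Every other entry $k_\sigma$ is drawn independently from $\mu_\sigma$. Then
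\[
\Pr[s(k)=\sigma,\ E=(k_\tau)_\tau]=\Pr[s(k)=\sigma]\prod_\tau\mu_\tau(k_\tau),
\]
so $E$ is independent of the solution.

\subsection{Checking the 50\% rule}

The $M'$ functions in $E$ have distinct solutions, so the quantum algorithm identifies them with $Q$ evaluations. Applying Theorem 1 to this set proves Theorem 3.

Let $Z$ denote the bits told. By independence, the mutual information between the solution and the advanced information is
\[
I(s;E,Z)=I(s;Z\mid E)=H(Z\mid E),
\]
which is at most the number of bits in $Z$. If the solution is uniform on $2^{n}$ values and $m$ divides $n$, it equals $\alpha n$ exactly.

For $\alpha=1/2$, Theorem 3 gives the following numbers of evaluations:
\begin{itemize}
\item $O(1)$ for the problems of Deutsch and of Deutsch and Jozsa;
\item $O(2^{n/2})$ for Grover's problem with $n$ bit locations;
\item $O(n^{2}/\log n)$ for Simon's problem with an $n$ bit period.
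\end{itemize}
The last bound is weaker than the count that Castagnoli obtains from the special structure of that problem.

The list $E$ is long, as are Castagnoli's half tables, and it cannot be dropped. By the argument of Simon (1997), $T$ classical evaluations find a random period with probability $O(T^{2}2^{-n})$. Advanced information of length $n/2$ multiplies this probability by at most $2^{n/2}$, so $T=\Omega(2^{n/4})$ would still be needed.

Theorem 3 is optimal for algorithms that never err, even when only the mutual information is limited. Take the hyperplane problem with uniform $k$. Given the advanced information and the coins, the answers determine $k$ and take at most $\binom{T+d}{d}$ values. Hence $\log\binom{T+d}{d}\geq(1-\alpha)\log M-O(1)$, which again gives $T=\Omega(d\,q^{1-\alpha})$.

\section{An arbitrary half of the bits}

\subsection{Building the labels}

Castagnoli allows any half of the bits of an unstructured $k$ to be known. The given labels need not have this property. For two independent searches, each with $n/2$ bit locations, $Q=O(2^{n/4})$. Yet telling the first location leaves a classical cost of $\Omega(2^{n/2})$. We therefore relabel.

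Put $h=\lceil\log(288Q^{2})\rceil+1$. Split $C$ by best tests down to single functions. The \emph{rank} of $k$ is its place among the leaves of this tree, counted from 0. Each node corresponds to an interval of ranks.

Let $\Lambda$ be a union of $K$ slices, each with $u_h\leq u$. Descend the tree towards the children that meet $\Lambda$, evaluating only when both children do. This finds $k$ whenever its rank is in $\Lambda$.

To count the evaluations, group the internal nodes $S$ of the path by $\lceil\log|S|\rceil$. There are at most $n$ groups. Within a group, the children not entered are disjoint subintervals of the first node. By Lemma 1, each has at least a fraction $2^{-h}$ of that node's length. By Lemma 2, the descent costs at most
\begin{equation}
6nK2^{u} \label{plain}
\end{equation}
evaluations.

Put $g=\lceil\log(400^{2}n)\rceil$. If $n\leq2g$, then $M$ is bounded and Theorem 4 is trivial. Otherwise put $n'=n-g$, and call the lowest $g$ bits of the rank its \emph{seed}. For each seed we shall choose a permutation of the other $n'$ positions. The label of $k$ consists of its seed and of the other bits of its rank, permuted accordingly. Distinct ranks have distinct labels.

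\subsection{Checking the 50\% rule}

We use Hoeffding's (1963) inequality. A sum of $h$ values in $[0,1]$, drawn independently or without replacement, exceeds its mean by $x$ with probability at most $\exp(-2x^{2}/h)$.

Fix the set $U$ of unknown positions among the $n'$ permuted positions of the label. It has $|U|\leq(1-\alpha)n$. Take a uniform permutation, and consider $h'\leq\min(h,n')$ consecutive positions of the rank outside the seed. The number of them sent into $U$ has mean at most
\[
(1-\alpha)h'n/n'\leq(1-\alpha)h+g .
\]
Put $x=\sqrt{(h/2)\ln(400n)}$ and $u=(1-\alpha)h+g+x$. Call the permutation \emph{bad} for $U$ if some such run of positions has more than $u$ unknown ones. It suffices to examine $n$ runs, so this has probability at most $1/400$.

Choose the $2^{g}$ permutations independently, as in Newman's (1991) argument. The probability that more than a fraction $1/200$ of them are bad for $U$ is at most $\exp(-2\cdot2^{g}/400^{2})\leq\mathrm e^{-2n}$. There are at most $2^{n}$ sets $U$. So we can fix permutations for which this happens for no $U$.

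The classical algorithm knows $U$. Each seed whose permutation is not bad, together with the bits told, defines a slice of ranks with $u_h\leq u$. The algorithm descends the tree with $\Lambda$ equal to the union of these slices.

It can fail only if the seed of $k$ has a bad permutation. Each seed belongs to at most $2M/2^{g}$ ranks, so this affects at most 1\% of the values of $k$.

By (\ref{plain}), the cost is $O(n^{3}Q^{2-2\alpha}2^{x})$. Finally, $x\leq\eta h/2+\ln(400n)/(4\eta)$, so $2^{x}=O(Q^{\eta}n^{1/\eta})$. This proves Theorem 4.

\section{Subset search}

\subsection{Presenting the problem}

The oracle chooses $k\in\{0,1\}^{n}$, with $n$ even. The arguments are the sets $X\subseteq\{0,1\}^{n}$ of size at most $2^{n/2}$. The value $f_k(X)$ is $k$ if $k\in X$, and a blank otherwise.

Grover search over the sets of a partition into $2^{n/2}$ equal parts finds $k$ with $O(2^{n/4})$ evaluations.

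\subsection{Checking the 50\% rule}

Suppose that the advanced information confines $k$ to a set $X$ of $2^{n/2}$ candidates. One evaluation at $X$ then returns $k$. The rule thus predicts one quantum evaluation, whatever the halves are.

However, in any test at $X$, all the $k\notin X$ fall on the same side. Hence $b(C)\leq2^{n/2}$, and Lemma 1 gives $Q\geq2^{n/4}/17$. This proves Theorem 5.

The failure persists with Boolean values. If $f_k(X)$ only says whether $k\in X$, the quantum lower bound is unchanged, while $n/2$ classical evaluations suffice by bisection. So no general procedure can turn a classical algorithm with 50\% advanced information into a quantum algorithm of comparable cost.

\section{Conclusions}

The 50\% rule survives as an inequality. Knowing a suitable half of the solution always brings the classical cost down to $O(Q\log M/\log Q)$, and the same holds for the complementary half. This bound is attained, even when the table of the function has only quasi-polynomial size in $Q$. For such tables, 50\% advanced information lowers the largest gap between classical and quantum identification from cubic to quadratic, up to logarithmic factors. The reverse inequality fails exponentially, so the rule can give lower bounds on quantum cost but cannot certify a quantum speed up.

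Our bounds count evaluations only, and we make no claim that the numberings are efficiently computable. We do not know whether the losses in Theorem 4 are necessary, or whether that theorem can be made to hold for every $k$.

\section*{Bibliography}

Arunachalam, S., Chakraborty, S., Lee, T., Paraashar, M., and de Wolf, R. (2021). Two new results about quantum exact learning. \textit{Quantum} 5, 587.

Arunachalam, S., Gilani, A. S., and Mande, N. S. (2026). Optimal quantum-classical separations for exact learning. arXiv:2609.38073.

Bennett, C. H., Bernstein, E., Brassard, G., and Vazirani, U. (1997). Strengths and weaknesses of quantum computing. \textit{SIAM J. Comput.} 26, p. 1510.

Bernstein, E. and Vazirani, U. (1997). Quantum complexity theory. \textit{SIAM J. Comput.} 26, p. 1411.

Bostanci, J., Huang, A., and Vaikuntanathan, V. (2026). Separating quantum and classical advice with good codes. arXiv:2602.09385.

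Boyer, M., Brassard, G., H{\o}yer, P., and Tapp, A. (1998). Tight bounds on quantum searching. \textit{Fortschr. Phys.} 46, p. 493.

Brassard, G., H{\o}yer, P., Mosca, M., and Tapp, A. (2002). Quantum amplitude amplification and estimation. \textit{Contemp. Math.} 305, p. 53.

Castagnoli, G. (2009). The 50\% advanced information rule of the quantum algorithms. arXiv:0904.4209.

Castagnoli, G. (2016). Completing the physical representation of quantum algorithms provides a retrocausal explanation of their speedup. arXiv:1603.02246.

Castagnoli, G. (2026). Quantum mechanics provides the physical basis of teleological evolutions. arXiv:2601.07849.

Grover, L. K. (1996). A fast quantum mechanical algorithm for database search. \textit{Proc. 28th STOC}, p. 212.

Heged\H{u}s, T. (1995). Generalized teaching dimensions and the query complexity of learning. \textit{Proc. 8th COLT}, p. 108.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} 58, p. 13.

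Kothari, R. (2014). An optimal quantum algorithm for the oracle identification problem. \textit{Proc. 31st STACS}. arXiv:1311.7685.

Li, X., Liu, Q., Pelecanos, A., and Yamakawa, T. (2024). Classical vs quantum advice and proofs under classically-accessible oracle. \textit{Proc. 15th ITCS}. arXiv:2303.04298.

Morton, G. M. (1966). A computer oriented geodetic data base and a new technique in file sequencing. Technical report, IBM, Ottawa.

Newman, I. (1991). Private vs.\ common random bits in communication complexity. \textit{Inform. Process. Lett.} 39, p. 67.

Regev, O. (2009). On lattices, learning with errors, random linear codes, and cryptography. \textit{J. ACM} 56, article 34.

Servedio, R. A. and Gortler, S. J. (2004). Equivalences and separations between quantum and classical learnability. \textit{SIAM J. Comput.} 33, p. 1067.

Simon, D. R. (1997). On the power of quantum computation. \textit{SIAM J. Comput.} 26, p. 1474.

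Yamakawa, T. and Zhandry, M. (2022). Verifiable quantum advantage without structure. \textit{Proc. 63rd FOCS}.

\end{document}
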